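\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,textwidth=6.1in,textheight=8.8in,centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\mathfrak h}
\newcommand{\ii}{\mathrm i}
\newcommand{\YF}{\mathcal Y_{\mathrm F}}
\newcommand{\Yas}{\mathcal Y_{\mathrm{as}}}
\newcommand{\has}{h_{\mathrm{as}}}
\newcommand{\sas}{s_{\mathrm{as}}}
\newcommand{\M}{\mathscr M}
\DeclareMathOperator{\Rea}{Re}

\title[Shifted Monodromy and $q$-Opers]{Shifted Monodromy, $q$-Opers, and a Short Proof of the ADE Reconstruction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

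\begin{abstract}
Zeitlin proved that, under five analytic hypotheses, the shifted monodromy of an ADE family of differential operators has Steinberg form and defines a $Z$-twisted Miura $(G,q)$-oper. He also identified the central connection with a universal $(G,q)$-Wronskian, and the Steinberg coordinates with $q$-characters. We give short proofs of these results under the same hypotheses. The analytic argument reduces to one linear statement about the weight components of a constant vector. The Coxeter symmetry that it needs is forced by the hypotheses, so no theory of cyclic elements is required. For the character formula we write each Steinberg coordinate as a single generalized minor. This replaces the discrete cross-section theorem and the appeal to the theorem of Francone and Leclerc.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{From connection coefficients to $(G,q)$-opers}

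The ODE/IM correspondence computes spectra of quantum integrable models from linear differential equations. In its first instance \cite{DT,BLZ}, eigenvalues of Baxter's $Q$-operators appear when a decaying solution of a Schr\"odinger equation is written in a basis of local solutions at zero. Masoero, Raimondo, and Valeri \cite{MRV} obtained such coefficients in every fundamental representation of a simply-laced Lie algebra. Zeitlin \cite{Z1} showed that they are minors of one group element, and that the monodromy of the equation is a $(G,q)$-oper. His main result is Theorem~\ref{thm:main} below. With Theorems~\ref{thm:W} and~\ref{thm:T} it makes up his ADE reconstruction theorem \cite[\S6.2.2]{Z1}. We give short proofs of all three, keeping their numbers from \cite{Z1}.

Let $G$ be a simple simply connected complex group of type ADE, with Coxeter number $h$, Weyl group $W$, and opposite Borel subgroups $B_\pm=HN_\pm$. Let $I=I_0\sqcup I_1$ be a bipartition of the Dynkin diagram. We write $\epsilon_i\in\{0,1\}$ for the color of $i$, and $j\sim i$ for adjacency. Chevalley generators $e_i,f_i$ give homomorphisms $\phi_i:SL_2\to G$, and we put
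\[
 x_i(t)=\exp(te_i),\qquad
 \dot s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 \dot c_\epsilon=\prod_{i\in I_\epsilon}\dot s_i,\qquad
 \dot c=\dot c_1\dot c_0 .
\]
Thus $\dot c$ lifts the Coxeter element $c=c_1c_0$. For $w\in W$, the lifts $\dot w$ and $\widehat w$ are the products of the $\dot s_i$ and of the $\dot s_i^{-1}$, respectively, along a reduced word. We put $U_w=N_+\cap\dot wN_-\dot w^{-1}$.

Consider a family of $\g$-valued operators $\partial_z+\mathscr A(z;u)$. Here $z$ lies on the universal cover of $\mathbb C^\times$, and $u$ lies in a connected domain $U=qU\subset\mathbb C^\times$. Let $K$ be the field of meromorphic functions on $U$. \emph{Shifted monodromy} is the pullback
\[
 \widetilde f(z;u)=f(e^{2\pi\ii}z;qu).
\]
The hypotheses of Section~\ref{sec:hyp} provide a Frobenius frame $\YF$ at zero, with exponent $\ell\in\gh=\operatorname{Lie}H$. They also provide a sectorial frame $\Yas$ at infinity, with leading element $D\in\gh$ and phase increment $\delta(u)$. We set
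\[
 C=\YF^{-1}\Yas,\quad \M=\widetilde{\mathcal Y}_{\mathrm{as}}^{-1}\Yas,\quad
 Z=e^{2\pi\ii\ell},\quad \has=e^{\delta D},\quad \sas=\has\dot c .
\]

A \emph{$Z$-twisted Miura $(G,q)$-oper} \cite{FKSZ} is represented by a matrix $A(u)=g(qu)^{-1}Zg(u)$, with $g\in G(K)$, and two meromorphic flags $\mathcal F_\pm:U\to G/B_\pm$. The pair $(\mathcal F_+(qu),A(u)\mathcal F_+(u))$ must have relative position $c$ for generic $u$, and $A(u)\mathcal F_-(u)$ must equal $\mathcal F_-(qu)$.

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{h1}--\ref{h5}. Then the sectorial frame is unique and $G$-valued, $C$ and $\M$ belong to $G(K)$, and
\begin{equation}\label{eq:main}
 \M(u)=C(qu)^{-1}ZC(u)\in U_c\,\has(u)\dot c .
\end{equation}
With the flags $\mathcal F_+=B_+$ and $\mathcal F_-=C^{-1}B_-$, the matrix $\M$ is a $Z$-twisted Miura $(G,q)$-oper.
\end{theorem}

\subsection{The universal Wronskian and the $QQ$-system}

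Let $v_i$ be a highest-weight vector of the fundamental representation $V_i$, of weight $\omega_i$. Let $v_i^*$ be the dual weight covector, and put $\Delta_i(g)=v_i^*(gv_i)$. Since $\Yas=\YF C$, the column $Cv_i$ lists the Frobenius coefficients of the distinguished solution $\Yas v_i$. Define
\begin{gather*}
 \Pi_m(u)=\sas(u)^{-1}\cdots\sas(q^{m-1}u)^{-1},\qquad
 \varphi_i=\omega_i(\has)^{-1}\prod_{j\sim i}\omega_j(\has)^{\epsilon_i},\\
 Q_w^{(i)}=e^{\pi\ii(\epsilon_i-1/2)(w\omega_i)(\ell)}\,\Delta_i(\widehat w^{-1}C).
\end{gather*}

\begin{theorem}\label{thm:W}
Assume Hypotheses~\ref{h1}--\ref{h5}.
\begin{enumerate}[label=(\alph*)]
\item If $h=2d$, then $C$ is the universal $(G,q)$-Wronskian. That is, it satisfies
\begin{equation}\label{eq:W}
 Z^{-m}C(q^mu)v_i=C(u)\Pi_m(u)v_i\qquad(i\in I,\ 1\le m\le d),
\end{equation}
and these equations determine $C(u)$ from the columns $Cv_i$ at $u,\dots,q^du$. Moreover, $C\in B_-\dot w_0B_-\cap B_+\dot w_0B_+$ over $K$.
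\item If $G=SL_N$, the solution $\Yas v_1$ and its first $N-1$ pullbacks form a frame. The matrix $C$ is the unique isomorphism of $q$-connections that takes the sectorial coordinates of this frame to its Frobenius coordinates. When the last column is rescaled to make the determinant one, the $q$-connection in this frame has Steinberg form for $s_{N-1}\cdots s_1$.
\item All $Q_w^{(i)}$ are nonzero in $K$. If $ws_i$ is longer than $w$ and $\mathfrak z=e^{\pi\ii(w\alpha_i)(\ell)}$, then
\begin{equation}\label{eq:QQ}
 \mathfrak z\,Q_w^{(i)}(u)Q_{ws_i}^{(i)}(qu)-\mathfrak z^{-1}Q_w^{(i)}(qu)Q_{ws_i}^{(i)}(u)
 =\varphi_i(u)\prod_{j\sim i}Q_w^{(j)}(q^{\epsilon_i}u).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{$T$-functions and $q$-characters}

The $T$-functions are $T_i=\Delta_i(\has^{-1}\M)$. For $k\in\mathbb Z$, define $t_k\in H(K)$ and the shifted $Q$-ratios by
\[
 t_0=1,\quad t_{k+1}=\dot c\,t_k\dot c^{-1}\has(q^ku)^{-1},\qquad
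 \mathsf q_{j,k}=\omega_j(t_{k+1}Zt_k^{-1})\frac{Q_1^{(j)}(q^ku)}{Q_1^{(j)}(q^{k+1}u)} .
\]
When $q=\hbar^{-2}$ is not a root of unity, $\chi_i$ denotes the $q$-character \cite{FR} of the fundamental $U_\hbar(L\g)$-module with highest monomial $Y_{i,\hbar^{\epsilon_i}}$.

\begin{theorem}\label{thm:T}
Assume Hypotheses~\ref{h1}--\ref{h5}.
\begin{enumerate}[label=(\alph*)]
\item The minors $\Delta_i$ give an isomorphism $U_c\dot c\simeq\mathbb A^I$, and
\[
 \M=\has\prod_{i\in I_1}x_i(T_i)\dot s_i\prod_{i\in I_0}x_i(T_i)\dot s_i .
\]
\item If $q$ is not a root of unity, then $T_i$ is the value of $\chi_i$ at $Y_{j,\hbar^{2k+\epsilon_j}}=\mathsf q_{j,k}$.
\end{enumerate}
\end{theorem}

\subsection{Relation to previous work}

The proof of Theorem~\ref{thm:main} in \cite{Z1} has three preparatory parts. Kostant's theory of cyclic elements, the Perron--Frobenius theorem, and Pl\"ucker morphisms give the Coxeter symmetry of $D$. A finite family of tensors is constructed to detect $G$. A contraction lemma, proved in coordinates on the Gauss cell, detects unipotent subgroups. Here the Coxeter symmetry is read off from the principal minors of one limit. Membership in $G$ and membership in $U_c$ are then two applications of the same linear lemma, each to a single vector.

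We keep from \cite{Z1} the computation at zero, the comparison of the two sectorial frames, and the choice of two rays. We also keep the idea of testing an invariant tensor by exponential growth. The growth argument itself is the classical proof of uniqueness on a wide sector \cite{Wasow}; see \cite{Boalch} for $G$-valued frames. Guest and Ho \cite{GH} had earlier found Steinberg's section in the Stokes data of the $tt^*$-Toda equations.

For Theorem~\ref{thm:W}, the passage from Steinberg form to \eqref{eq:W} and the uniqueness argument follow \cite{Z1}, but the recursive construction given there is not needed. The derivation of \eqref{eq:QQ} from a minor identity is due to Koroteev and Zeitlin \cite{KZ}. Lemma~\ref{lem:open} extends the generic position theorem \cite[Theorem~2.3]{FKSZ}, which is quoted in \cite{Z1}, to partial flags. In this form it also gives the cyclic frame in type $A$.

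Theorem~\ref{thm:T}(b) is deduced in \cite{Z1} from the discrete form of a conjecture of Frenkel and Reshetikhin \cite{FR}. Francone and Leclerc \cite[Theorem~30]{FL} proved it using cluster algebras and the generalized Baxter relations. Zeitlin \cite{Z2} gave a direct proof by realizing the screening operators as variations of the preserved flag. We use the lattice of \cite{FL} and, like \cite{Z2}, the Frenkel--Mukhin criterion \cite{FM}. We check the criterion on the explicit minor \eqref{eq:Theta}, so neither a cross-section theorem nor a space of Wronskians is needed. Recovering factorization parameters from minors is an idea familiar from \cite{FZ}. Our reduction at one vertex imitates the usual treatment of screenings for classical $W$-algebras \cite[Chapter~8]{Frenkel}.

The verification of the hypotheses for Feigin--Frenkel--Hernandez opers \cite[\S3.4]{Z1} is a separate result, which does use cyclic elements. We do not revisit it.

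\subsection{Organization of the paper}

Section~\ref{sec:lie} lists standard facts about $G$. Section~\ref{sec:analytic} states the hypotheses and contains the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:W} and~\ref{thm:T} are proved in Sections~\ref{sec:W} and~\ref{sec:T}.

\section{Lie-theoretic setup}\label{sec:lie}

In this section we record the facts that are used without proof. We regard $G$ as a closed subgroup of $SL(E)$, where $E=\bigoplus_iV_i$. By Chevalley's theorem \cite[Theorem~4.27]{Milne}, $G$ is the stabilizer of a line in some algebraic representation of $GL(E)$. Since $G$ has no nontrivial characters, a vector $\tau$ spanning this line satisfies
\begin{equation}\label{eq:tau}
 G=\{g\in GL(E):g\tau=\tau\}.
\end{equation}
The remaining facts hold over any extension of $\mathbb C$. They are needed only in Sections~\ref{sec:W} and~\ref{sec:T}. Subscripts in $I_m$ and $c_m$ are read modulo $2$.

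\begin{enumerate}[label=(L\arabic*),itemsep=3pt]
\item\label{L1} The joint stabilizer of the $v_i$ is $N_+$. For $j\ne i$, the group $\phi_j(SL_2)$ fixes $v_i$ and $v_i^*$. An element $g$ lies in $B_-N_+$ exactly when all $\Delta_i(g)$ are nonzero \cite[Corollary~2.5]{FZ}.
\item\label{L2} For a reduced word $w=s_{j_1}\cdots s_{j_l}$, the product $x_{j_1}(y_1)\dot s_{j_1}\cdots x_{j_l}(y_l)\dot s_{j_l}$ defines an isomorphism $\mathbb A^l\to U_w\dot w$, and
$N_+\dot s_{j_1}N_+\cdots\dot s_{j_l}N_+=N_+\dot wN_+=U_w\dot wN_+$.
The set $B_+\dot s_iB_+\dot wB_+$ is the Bruhat cell of $s_iw$ if $s_iw$ is longer than $w$. Otherwise it is the union of the cells of $s_iw$ and $w$. See \cite[\S8.3]{Springer}.
\item\label{L3} For every $m$, the word $c_{m+h}\cdots c_{m+1}$ is a reduced word for the longest element $w_0$ \cite[Chapter~V, \S6, Exercise~2]{Bourbaki}.
\item\label{L4} By \cite[Theorem~1.17]{FZ}, every $g\in G$ satisfies
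\[
 \Delta_i(g)\Delta_i(\dot s_ig\dot s_i^{-1})-\Delta_i(g\dot s_i^{-1})\Delta_i(\dot s_ig)=\prod_{j\sim i}\Delta_j(g).
\]
\end{enumerate}

\section{Analytic hypotheses and the Steinberg form}\label{sec:analytic}

In this section we state the hypotheses, isolate the one estimate that we need, and prove Theorem~\ref{thm:main}.

\subsection{Hypotheses on the differential family}\label{sec:hyp}

The coefficient $\mathscr A$ is holomorphic on $\mathscr X\times U$. Here $\mathscr X$ is a connected open subset of the cover, is invariant under full turns, and contains the sectors below. A \emph{frame} is a solution of $\partial_z\mathcal Y+\mathscr A\mathcal Y=0$ with values in $\prod_iGL(V_i)$. We fix
\begin{equation}\label{eq:D}
 \gamma=e^{2\pi\ii/h},\qquad D=\sum_{i\in I}p_i\,e^{\pi\ii\epsilon_i/h}\check\alpha_i\quad\text{with all }p_i>0 .
\end{equation}

\begin{hypothesis}\label{h1}
Let $\Omega$ be the product of a sector at zero and a nonempty open subset of $U$. The following holds on $\Omega$ and on its image under $(z,u)\mapsto(e^{2\pi\ii}z,qu)$, for a holomorphic $G$-valued gauge $J_0$. Each vector $v$ of a fixed weight basis of $V_i$, of weight $\mu$, labels a class of convergent expansions that is stable under nonzero scalars. For each $u$, exactly one solution $y_v$ has $J_0y_v$ in this class and
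\[
 J_0y_v=z^{-\mu(\ell)}(v+o(1))\qquad(z\to0).
\]
The frame $\YF$ with columns $y_v$ is holomorphic and $G$-valued.
\end{hypothesis}

\begin{hypothesis}\label{h2}
Let $-\pi/h<a<b<0$. For large $|z|$ in the sector $a-\pi<\arg z/h<b$, locally in $u\in U$, there are a $G$-valued gauge $J$, a scalar phase $S$, and a frame $\Yas$, all holomorphic. As $|z|\to\infty$ along each ray of the sector,
\[
 S=hz^{1/h}+o(z^{1/h}),\qquad F:=J\,\Yas\,e^{SD}\longrightarrow1 .
\]
\end{hypothesis}

\begin{hypothesis}\label{h3}
One has $\widetilde{\mathscr A}=\mathscr A$. On $\Omega$, the element $\Gamma=J_0\widetilde J_0^{-1}$ tends to $1$ as $z\to0$. The map $y\mapsto\Gamma\widetilde y$ takes each class of expansions at $qu$ into the class with the same label at $u$.
\end{hypothesis}

\begin{hypothesis}\label{h4}
There is a holomorphic function $\delta$ on $U$ such that
\[
 \widetilde S-\gamma S\longrightarrow\delta(u),\qquad J\widetilde J^{-1}\longrightarrow\dot c^{-1}
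\]
along each ray of the overlap $a-\pi<\arg z/h<b-2\pi/h$.
\end{hypothesis}

\begin{hypothesis}\label{h5}
Both frames have single-valued continuations to $\mathscr X$ that are meromorphic in $u\in U$. The continuation of $\YF$ is the normalized frame on both sets in Hypothesis~\ref{h1}.
\end{hypothesis}

These conditions are contained in the five hypotheses of \cite[\S3.2]{Z1}. In the notation used there, $J_0=T_0$, $J=a_\Lambda^{-1}T_\infty$, and $D=\Lambda_H$, which is \eqref{eq:D} with $(p_i)$ the Perron vector of the diagram. The condition $\YF\in G$ is expressed there through tensors whose joint stabilizer is $G$. We do not use the estimate on $\mathscr A$ at infinity, the uniformity of the limits, or any property of the $p_i$ except positivity.

\subsection{Decay of a constant vector}

Here $u$ is fixed.

\begin{lemma}\label{lem:decay}
Let $X\in\gh$, and let $\xi=\sum_\mu\xi_\mu$ be the weight decomposition of a vector in an algebraic representation of $H$. Suppose that $e^{-SX}\xi\to0$ along the ray $\arg z=h\vartheta$. If $\xi_\mu\ne0$, then $\mu(X)\ne0$ and $\Rea(e^{\ii\vartheta}\mu(X))\ge0$. In particular, $\xi=0$ if the limit holds along every ray of the sector.
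\end{lemma}

\begin{proof}
The component $\xi_\mu$ is multiplied by $e^{-S\mu(X)}$. This factor equals $1$ if $\mu(X)=0$, and it tends to infinity if $\Rea(e^{\ii\vartheta}\mu(X))<0$. Since $(a-\pi,b)$ is longer than $\pi$, one of these two cases occurs on some ray of the sector.
\end{proof}

\subsection{The normalized frames and their monodromy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The sectorial frame.}
The vector $\tau$ of \eqref{eq:tau} is killed by $\mathscr A$, so $\xi=\Yas^{-1}\tau-\tau$ does not depend on $z$. Since $J$ and $e^{SD}$ fix $\tau$, we have $e^{-SD}\xi=F^{-1}\tau-\tau\to0$ along every ray of the sector. Lemma~\ref{lem:decay} gives $\xi=0$, that is, $\Yas\in G$. If $\mathcal Y_1$ is a second sectorial frame, with prefactor $F_1$, then
\[
 e^{-SD}(\Yas^{-1}\mathcal Y_1-1)e^{SD}=F^{-1}F_1-1\longrightarrow0,
\]
and the same lemma gives $\mathcal Y_1=\Yas$.

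The equations of $G$ persist under continuation. The three frames $\YF$, $\Yas$, $\widetilde{\mathcal Y}_{\mathrm{as}}$ solve one equation on the connected set $\mathscr X$. Hence $C$ and $\M$ are independent of $z$ and lie in $G(K)$.

\smallskip
\emph{The twist.}
By Hypothesis~\ref{h3}, the solution $e^{2\pi\ii\mu(\ell)}\widetilde y_v$ has the same class and leading term as $y_v$, so it equals $y_v$. Thus $\widetilde{\mathcal Y}_{\mathrm F}=\YF Z^{-1}$ on $\Omega$, and everywhere by continuation. Pulling back $\Yas=\YF C$ gives $\M(u)=C(qu)^{-1}ZC(u)$.

\smallskip
\emph{The Coxeter symmetry.}
Fix $u$ and put $n=\M\sas^{-1}$. Since $\Yas=J^{-1}Fe^{-SD}$, Hypotheses~\ref{h2} and~\ref{h4} give
\[
 e^{-\gamma SD}\M e^{SD}=e^{(\widetilde S-\gamma S)D}\widetilde F^{-1}\widetilde JJ^{-1}F\longrightarrow\sas
\]
along each ray of the overlap. Equivalently,
\begin{equation}\label{eq:limit}
 e^{-\gamma SD}\,n\,e^{S\,cD}\longrightarrow1 .
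\end{equation}
Applying $\Delta_i$, we get $\Delta_i(n)e^{\kappa S}\to1$ with $\kappa=\omega_i(cD-\gamma D)$. If $\kappa$ were nonzero, $e^{\kappa S}$ would tend to $0$ or $\infty$ along all but finitely many of these rays. Therefore $cD=\gamma D$.

Write this relation as $c_0D=\gamma c_1D$ and compare the coefficients of $\check\alpha_i$. We find $\alpha_i(D)=(1-\gamma)p_i$ for $i\in I_0$, and $\alpha_i(D)=2\ii p_i\sin(\pi/h)$ for $i\in I_1$. Fix $\theta\in(a,b)$. Then $\Rea(e^{\ii\theta}\alpha_i(D))$ is $2p_i\sin(\pi/h)$ times $\sin(\theta+\pi/h)$ or $-\sin\theta$, respectively. Both numbers are positive. Hence every root $\alpha$ satisfies
\begin{equation}\label{eq:positive}
 \Rea(e^{\ii\theta}\alpha(D))\ge0\quad\Longleftrightarrow\quad\alpha>0 .
\end{equation}

\smallskip
\emph{The unipotent factor.}
Now \eqref{eq:limit} says that conjugates of $n$ tend to $1$. So $n$ has the characteristic polynomial of $1$ and is unipotent. Its logarithm $\eta\in\g$ is a polynomial in $n$, and therefore $\operatorname{Ad}(e^{-\gamma SD})\eta\to0$. Since $h\ge2$, both $\vartheta=\theta-2\pi/h$ and $\vartheta=\theta-\pi$ are directions of the overlap. Apply Lemma~\ref{lem:decay} on these two rays with $X=\gamma D=cD$. It shows that $\eta$ has no component in $\gh$, and that every root $\alpha$ with $\eta_\alpha\ne0$ satisfies
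\[
 \Rea\bigl(e^{\ii\theta}\alpha(D)\bigr)\ge0,\qquad
 \Rea\bigl(e^{\ii\theta}(-c^{-1}\alpha)(D)\bigr)\ge0 .
\]
By \eqref{eq:positive}, $\alpha>0$ and $c^{-1}\alpha<0$. These are the roots of $U_c$, so $n=\exp\eta\in U_c$. This proves \eqref{eq:main}.

\smallskip
\emph{The flags.}
By \eqref{eq:main}, $\M\in B_+\dot cB_+$, which is the oper condition for $\mathcal F_+=B_+$. Since $Z\in B_-$, the same formula gives $\M(u)C(u)^{-1}B_-=C(qu)^{-1}B_-$. The gauge to the constant matrix $Z$ is $C$.
\end{proof}

\begin{remark}
The proof did not use that $G$ is simply laced. Theorem~\ref{thm:main} therefore holds, under the same hypotheses, for every simple simply connected group.
\end{remark}

\section{The central connection and its functional relations}\label{sec:W}

In this section we deduce Theorem~\ref{thm:W} from \eqref{eq:main}. All groups and flag varieties are taken over $K$.

\subsection{Preserved flags}

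\begin{lemma}\label{lem:open}
Let $\mathcal P\supset B_+$ be a parabolic subgroup. If $x\in G/\mathcal P$ satisfies $\M(u)x(u)=x(qu)$, then $x\in B_+\dot w_0\mathcal P/\mathcal P$.
\end{lemma}

\begin{proof}
Choose a dominant weight $\lambda_0$ whose highest-weight line has stabilizer $\mathcal P$. Label the orbit $B_+\dot w\mathcal P/\mathcal P$ by $\lambda=w\lambda_0$. By \ref{L2}, an element of $B_+\dot s_iB_+$ takes a point with label $\lambda$ to a point with label $\lambda$ or $s_i\lambda$. The new label is $s_i\lambda$ whenever $\lambda(\check\alpha_i)>0$.

The matrix $\M$ is a product of such elements, one for each $i$, and the $i$th one changes the label by a multiple of $\alpha_i$. The points $x(u)$ and $x(qu)$ have the same label. As the simple roots are independent, every change is zero. So the label of $x$ is antidominant and equals $w_0\lambda_0$.
\end{proof}

Since $Z\in H$, the lemma applies to $x=C^{-1}\widehat w\dot w_0B_+$. It gives $C^{-1}\widehat w\in B_+B_-$, that is,
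\begin{equation}\label{eq:Gauss}
 \widehat w^{-1}C\in B_-N_+\qquad(w\in W).
\end{equation}

\subsection{Wronskian equations, cyclic frames, and minors}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
(a) For $m\le d$, the word $c^m$ is reduced by \ref{L3}. Since $H$ normalizes $U_c$, formula \eqref{eq:main} and \ref{L2} give
\begin{equation}\label{eq:iterate}
 C(q^mu)^{-1}Z^mC(u)=\M(q^{m-1}u)\cdots\M(u)\in N_+\Pi_m(u)^{-1}.
\end{equation}
This implies \eqref{eq:W}, because $N_+$ fixes $v_i$. The element $\Pi_d$ represents $w_0$, so the vectors $v_i$ and $\Pi_dv_i$ have joint stabilizer $N_+\cap N_-=\{1\}$. The equation with $m=d$ thus determines $C(u)$ from the columns at $u$ and $q^du$.

The case $w=w_0$ of \eqref{eq:Gauss} gives $C\in B_+\dot w_0B_+$. The case $w=1$, together with \eqref{eq:iterate}, gives $C\in B_-N_+\Pi_d^{-1}\subset B_-\dot w_0B_-$.

\smallskip
(b) Let $\mathbf e_1=v_1,\mathbf e_2,\dots,\mathbf e_N$ be the standard basis. Pullback acts on sectorial coordinates by the bijective semilinear map $\sigma(v)=\M(u)^{-1}v(qu)$. Suppose that $\mathbf e_1,\sigma\mathbf e_1,\dots,\sigma^{N-1}\mathbf e_1$ span a subspace $\mathcal V\subset K^N$ of dimension $k<N$. Then $\sigma\mathcal V=\mathcal V$. Lemma~\ref{lem:open}, applied to the Grassmannian, makes $\mathcal V$ a $B_+$-translate of $\langle\mathbf e_{N-k+1},\dots,\mathbf e_N\rangle$. This contradicts $\mathbf e_1\in\mathcal V$.

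So the matrix $P$ with these columns is invertible. The same solutions have Frobenius coordinates $P^Z=CP$. Hence $C=P^ZP^{-1}$ is the only matrix taking $P$ to $P^Z$, and it intertwines the $q$-connections by \eqref{eq:main}. In the rescaled frame the connection has determinant one and takes $\mathbf e_{j+1}$ to a multiple of $\mathbf e_j$ for $j<N$. Such matrices form the set $U_{c'}H\dot c'$ with $c'=s_{N-1}\cdots s_1$.

\smallskip
(c) Nonvanishing follows from \eqref{eq:Gauss}. Put $g_0=\widehat w^{-1}C(u)$ and $g_1=\widehat w^{-1}Z^{-1}C(qu)$. Then $g_1=g_0\M^{-1}$, so $g_0\dot c^{-1}v_j=\omega_j(\has)g_1v_j$ for all $j$. By \ref{L1}, the element $g=g_0\dot c_0^{-\epsilon_i}$ satisfies
\[
 gv_i=g_0v_i,\qquad g\dot s_i^{-1}v_i=g_0\dot c^{-1}v_i,\qquad gv_j=g_0\dot c^{-\epsilon_i}v_j\quad(j\sim i).
\]
For this $g$, identity \ref{L4} therefore reads
\[
 \Delta_i(g_0)\Delta_i(\dot s_ig_1)-\Delta_i(g_1)\Delta_i(\dot s_ig_0)=\varphi_i\prod_{j\sim i}\Delta_j(g_{\epsilon_i}).
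\]
Note that $\dot s_i\widehat w^{-1}=\widehat{ws_i}^{\,-1}$. Put $\mu=(w\omega_i)(\ell)$ and $\nu=(ws_i\omega_i)(\ell)$, so that $\mu-\nu=(w\alpha_i)(\ell)$ and $\mu+\nu=\sum_{j\sim i}(w\omega_j)(\ell)$. The factor $Z^{-1}$ in $g_1$ contributes $e^{-2\pi\ii\nu}$, $e^{-2\pi\ii\mu}$, and $e^{-2\pi\ii\epsilon_i(\mu+\nu)}$ to the three terms. Multiplication by $e^{\pi\ii(\epsilon_i+1/2)(\mu+\nu)}$ gives \eqref{eq:QQ}.
\end{proof}

\section{Steinberg coordinates and $q$-characters}\label{sec:T}

In this section we write $\chi_i$ as a generalized minor, and then evaluate this minor on the central connection.

\subsection{A fundamental $q$-character as a minor}

Let $\hbar$ have infinite order. Consider Laurent polynomials over $\mathbb C$ in the variables $Y_{j,\zeta}$, where $j\in I$ and $\zeta\in\mathbb C^\times$. A monomial is \emph{dominant} if it has no negative exponent. Let $\mathcal K_j$ be the subalgebra generated by the $Y_{l,\zeta}^{\pm1}$ with $l\ne j$ and by the binomials
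\begin{equation}\label{eq:binomial}
 Y_{j,\zeta}+Y_{j,\zeta\hbar^2}^{-1}\prod_{l\sim j}Y_{l,\zeta\hbar}.
\end{equation}
We need two facts from representation theory, both proved by Frenkel and Mukhin \cite[Corollary~4.5 and \S5]{FM}. First, $\chi_i$ belongs to every $\mathcal K_j$. Second, its only dominant monomial is $Y_{i,\hbar^{\epsilon_i}}$, with coefficient one.

These two properties characterize $\chi_i$. Indeed, give $Y_{l,\zeta}$ the weight $\omega_l$. The second term of \eqref{eq:binomial} has lower weight than the first. So in any element of $\mathcal K_j$, a monomial of maximal weight contains no negative power of a variable $Y_{j,\zeta}$. A nonzero element of $\bigcap_j\mathcal K_j$ therefore contains a dominant monomial.

From now on we abbreviate $Y_{j,\hbar^m}$ to $Y_{j,m}$. Multiplication of $2\times2$ matrices gives two factorizations of the same element of $B_-$:
\begin{equation}\label{eq:L}
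 L_j(y):=\phi_j\begin{pmatrix}y&0\\1&y^{-1}\end{pmatrix}
 =x_j(y)\,\dot s_j\,x_j(y^{-1})=\dot s_j\exp(-yf_j)\exp(y^{-1}e_j).
\end{equation}
Put $\mathbf L_m=\prod_{j\in I_m}L_j(Y_{j,m})$; the factors commute. Put also $\nabla_i(g)=\Delta_i(\dot w_0^{-1}g)$. This minor is invariant under left and right multiplication by $N_+$.

\begin{proposition}\label{prop:minor}
For $m=\epsilon_i$,
\begin{equation}\label{eq:Theta}
 \chi_i=\nabla_i(\mathbf L_{m+h}\cdots\mathbf L_{m+1}\mathbf L_m).
\end{equation}
\end{proposition}

\begin{proof}
We check the two properties for the right side, which we call $\Theta$.

\emph{Membership in $\mathcal K_j$.}
Write each factor at the vertex $j$ as $x_j(y)\dot s_jx_j(y^{-1})$. For $l\ne j$ we have $[e_j,f_l]=0$. Hence $x_j(t)L_l(y)=L_l(y)x_j(ty)$ if $l\sim j$, and the two elements commute otherwise. Move the leftmost and rightmost factors $x_j$ to the ends of the product, where they do not affect $\nabla_i$. Move each remaining $x_j(Y_{j,k+2}^{-1})$ to the right, through $\mathbf L_{k+1}$, until it meets $x_j(Y_{j,k})$. The two merge into
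\[
 x_j\Bigl(Y_{j,k}+Y_{j,k+2}^{-1}\prod_{l\sim j}Y_{l,k+1}\Bigr).
\]
All factors now have matrix entries in $\mathcal K_j$, so $\Theta\in\mathcal K_j$.

\emph{Dominant monomials.}
Write $R=\mathbf L_{m+h}\cdots\mathbf L_{m+1}=L_{j_r}(y_r)\cdots L_{j_1}(y_1)$, where the $y_k$ are distinct variables. By \ref{L2} and \ref{L3}, $R\in N_+\dot w_0N_+$, so $\nabla_i(R)=1$. Since $\mathbf L_mv_i=Y_{i,m}v_i+f_iv_i$, we obtain
\[
 \Theta=Y_{i,m}+v_i^*(\dot w_0^{-1}R\,f_iv_i).
\]
Use the last expression in \eqref{eq:L} and move all the lifts $\dot s_j$ to the left. Then $\dot w_0^{-1}R$ becomes a product of factors $\exp(-y_ke_{-\beta_k})\exp(y_k^{-1}e_{\beta_k})$. Here $e_{\pm\beta_k}$ are root vectors, and the root $\beta_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$ is positive because the word is reduced. The coefficient of $\prod_ky_k^{d_k}$ in this product is an operator of weight $-\sum_kd_k\beta_k$. It contributes to the second term of $\Theta$ only if $\sum_kd_k\beta_k=-\alpha_i$, and then some $d_k$ is negative. So the second term has no dominant monomial.
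\end{proof}

For example, if $G=SL_3$ and $I_0=\{1\}$, the $(3,1)$ entry of $L_2(Y_{2,3})L_1(Y_{1,2})L_2(Y_{2,1})L_1(Y_{1,0})$ is $\chi_1=Y_{1,0}+Y_{2,1}Y_{1,2}^{-1}+Y_{2,3}^{-1}$.

\subsection{Evaluation on the central connection}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
(a) By \ref{L2}, the product $\prod_{i\in I_1}x_i(y_i)\dot s_i\prod_{i\in I_0}x_i(y_i)\dot s_i$ parametrizes $U_c\dot c$. By \ref{L1}, its minor $\Delta_i$ equals $y_i$. The element $\has^{-1}\M$ lies in $U_c\dot c$ by \eqref{eq:main}, and the formula follows.

\smallskip
(b) Put $g_{2k}=Z^{-k}C(q^ku)t_k^{-1}$. By \eqref{eq:main} and the recurrence for $t_k$, the element $g_{2k+2}^{-1}g_{2k}=t_{k+1}\M(q^ku)t_k^{-1}$ lies in $U_c\dot c$. By (a) it equals $\Sigma_{2k+1}\Sigma_{2k}$, where
\[
 \Sigma_m=\prod_{j\in I_m}x_j(T_{j,m})\dot s_j,\qquad T_{j,m}\in K,\qquad T_{i,\epsilon_i}=T_i .
\]
Define $g_{2k+1}=g_{2k}\Sigma_{2k}^{-1}$, so that $g_m=g_{m+1}\Sigma_m$ for every $m$.

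Since $\Sigma_m$ fixes $v_j$ for $j\notin I_m$, the minor $\Delta_j(g_{2k+1})$ equals $\Delta_j(g_{2k})$ for $j\in I_1$ and $\Delta_j(g_{2k+2})$ for $j\in I_0$. By \eqref{eq:Gauss}, all $\Delta_j(g_m)$ are therefore nonzero, and
\[
 \Delta_j(g_m)/\Delta_j(g_{m+1})=\mathsf q_{j,k}\qquad(m=2k+\epsilon_j).
\]
By \ref{L1} we may write $g_m=b_mn_m$ with $b_m\in B_-$ and $n_m\in N_+$. Put
\[
 A_m=b_{m+1}^{-1}b_m=n_{m+1}\Sigma_mn_m^{-1}.
\]
The second expression, with \ref{L2} and \eqref{eq:L}, will identify $A_m$. It places $A_m$ in $\bigl(\prod_{j\in I_m}x_j(y_j)\dot s_j\bigr)N_+$, where necessarily $y_j=\Delta_j(A_m)$. As $\Delta_j$ is a character of $B_-$, the first expression gives $y_j=\mathsf q_{j,k}$. So $A_m$ and $\prod_{j\in I_m}L_j(\mathsf q_{j,k})$ are elements of $B_-$ in the same coset of $N_+$, and they are equal. In other words, $A_m$ is the value of $\mathbf L_m$ under our substitution.

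Now take $m=\epsilon_i$. By \ref{L2} and \ref{L3}, $\Sigma_{m+h}\cdots\Sigma_{m+1}\in N_+\dot w_0$. By Proposition~\ref{prop:minor}, the value of $\chi_i$ is
\[
 \nabla_i(A_{m+h}\cdots A_m)=\nabla_i(n_{m+h+1}\Sigma_{m+h}\cdots\Sigma_mn_m^{-1})
 =\nabla_i(\dot w_0\Sigma_m)=\Delta_i(\Sigma_m)=T_i .\qedhere
\]
\end{proof}

\end{document}
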